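# Geometric finiteness of mapping class groups of Haken 3-manifolds, by reflection

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The mapping class group of a hyperbolic surface is virtually torsionfree, and it acts properly discontinuously, with compact quotient, on a contractible part of Teichmüller space. Each of its torsionfree subgroups of finite index is therefore *geometrically finite*, that is, the fundamental group of a finite aspherical complex.

For Haken 3-manifolds, McCullough [McC] showed that some subgroup of finite index in the mapping class group is geometrically finite. Hong and McCullough [HM] then obtained the full analogue of the statement for surfaces. (See [B+] for a recent survey of the subject.) They call a group *almost geometrically finite* when it has a properly discontinuous cocompact action on a contractible simplicial complex. We give a shorter proof of their main theorem, with a somewhat stronger conclusion.

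**Theorem 7.4.** *Let $\mathbf m$ be a boundary pattern with useful completion on a Haken 3-manifold $M$. Then the mapping class group $\mathcal H(M,\mathbf m)$ is virtually torsionfree and almost geometrically finite. The action can be taken to be simplicial, with a contractible fixed set for every finite subgroup.*

The argument of [HM], the only earlier proof of the full statement known to us, studies isotopies of $M$ near its characteristic submanifold. It requires Laudenbach's theorem on spaces of imbedded surfaces, a separate analysis of squares, annuli and tori in the frontier, the theory of fiber-preserving isotopies with six exceptional families, and a number of results from [McC]. Virtual torsionfreeness then takes a further argument.

We avoid these steps by reflecting $M$ in the faces of its pattern. This produces a closed Haken manifold $N$ and a finite extension $\Gamma$ of $\pi_1N$, and $\mathcal H(M,\mathbf m)$ turns out to be a subgroup of finite index in $\operatorname{Out}(\Gamma)$. For suitable subgroups $\pi$ of finite index in $\Gamma$, the group $\operatorname{Out}(\Gamma)$ agrees, up to finite index and finite kernels, with the normalizer of a finite subgroup of $\operatorname{Out}(\pi)$. The condition on fixed sets makes the conclusion pass to such normalizers. So we may replace $N$ by a convenient finite cover, which has no $I$-bundle pieces, no exceptional fibers, and no torsion in its group of Dehn twists. There a single calculation gives both assertions.

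No result of [HM] or [McC] is used. From 3-manifold theory we need Waldhausen's theorems, the torus decomposition of closed manifolds, and a standard construction of finite covers. Thurston's hyperbolization theorem for Haken manifolds, with Mostow–Prasad rigidity, enters that construction and replaces Johannson's finiteness theorem for simple manifolds. It is a deep input which [HM] does not need.

Several of the ideas are borrowed. The reflection trick is due to Thurston and Davis [D], and Davis and Edmonds [DE] apply it to boundary patterns. The comparison of mapping classes with those of the base surfaces comes from [Joh, McC, HM], and the algebraic description of Dehn twists from Bass and Jiang [BJ] and Levitt [Le]. Passing virtual torsionfreeness from $\operatorname{Out}(\pi)$ to $\operatorname{Out}(\Gamma)$, for centerless $\pi$, appears in [GL, MS]. Covers in which adjacent fibers meet once appear in Kapovich and Leeb [KL]. Lemma 7.2 is in the spirit of the rigidity theorem of Charney and Davis [CD].

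Section 2 treats boundary patterns and doubling, section 3 the group theory, and section 4 the form of Waldhausen's theorem that we need. Sections 5 and 6 prove the theorem for $\operatorname{Out}(\Gamma)$. Section 7 carries out the reflection.

## 2. Boundary patterns

A *Haken* 3-manifold is compact, connected, orientable and irreducible, and either has nonempty boundary or contains a two-sided incompressible surface of positive genus. It is aspherical.

Following [Joh], a *boundary pattern* on $M$ is a set $\mathbf m=\{F_1,\dots,F_k\}$ of compact connected surfaces in $\partial M$, called *faces*, such that each $F_I=\bigcap_{i\in I}F_i$ is a possibly empty manifold of dimension $3-|I|$. We put $F_\emptyset=M$. The pattern is *complete* if its faces cover $\partial M$. Adjoining the components of the closure of $\partial M-\bigcup F_i$ gives the *completion* $\overline{\mathbf m}$.

We write $\mathcal H(M,\mathbf m)$ for the group of path components of the group of homeomorphisms that permute the faces. As usual in dimension 3, diffeomorphisms give the same group. Since such homeomorphisms also permute the faces of $\overline{\mathbf m}$, the group $\mathcal H(M,\mathbf m)$ is a subgroup of finite index in $\mathcal H(M,\overline{\mathbf m})$.

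For a complete pattern let $J=\bigcup\partial F_i$. Call a properly imbedded disc *small* if its boundary is in general position with respect to $J$ and meets $J$ at most three times. The pattern is *useful* if the boundary of each small disc bounds a disc $E\subset\partial M$ for which $E\cap J$ is the cone on $\partial E\cap J$, that is, empty, an arc, or a tripod. The faces of a useful pattern are incompressible.

**Lemma 2.1.** *Let $M$ be a Haken manifold, not a ball, with a complete useful pattern, and let $F$ be a nonempty union of pairwise disjoint faces. Give the double $M'=M\cup_FM$ the complete pattern formed by the components of the doubles of the other faces. Then $M'$ is Haken and not a ball, and its pattern is useful.*

*Proof.* The surface $F$ is incompressible and has no sphere component, so $M'$ is irreducible and Haken. It retracts onto $M$, so it is not a ball.

Let $J'$ be the union of the boundaries of the faces of $M'$, and let $\Delta$ be a small disc in $M'$. Move $\Delta$ by a face-preserving isotopy so that it meets $F$ transversely in as few components as possible. By incompressibility and irreducibility, none of them is a circle.

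If there are arcs, they cut off at least two outermost half-discs from $\Delta$. One of these, $\Delta_0$, meets $J'$ at most once, so it is a small disc in one copy of $M$. Let $E$ be the disc given by usefulness. Exactly one of its two or three sectors lies in $F$, because the faces making up $F$ are disjoint. The sphere $\Delta_0\cup E$ bounds a ball. Pushing $\Delta_0$ across this ball and just beyond $E\cap F$ is a face-preserving isotopy which reduces $\Delta\cap F$, a contradiction.

Thus $\Delta$ misses $F$ and is a small disc in a copy of $M$. Each sector of its disc $E$ lies in a face met by $\partial\Delta$. So $E$ misses $F$, and serves in $M'$ as well. ∎

## 3. Cocompact models

A *cocompact model* for a group $G$ is a $G$-CW complex $L$, with finite stabilizers and finitely many orbits of cells, such that $L^H$ is contractible for every finite subgroup $H$, including $H=1$. It can be made simplicial without changing its $G$-homotopy type: inductively approximate each attaching map $S^{n-1}\to L^H$ by a simplicial map, and attach simplicial mapping cones in place of cells. So a group with a cocompact model is almost geometrically finite.

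Let $\mathcal F$ be the class of virtually torsionfree groups that have a cocompact model. It contains the finite groups. It also contains $\mathrm{GL}(n,\mathbb Z)$, by Minkowski's lemma and the well-rounded retract of the space of positive definite forms [A].

**Lemma 3.1.** *The class $\mathcal F$ is closed under*

1. *subgroups of finite index and finite direct products,*
2. *normalizers of finite subgroups and quotients by finite normal subgroups,*
3. *extensions with kernel $\mathbb Z^n$.*

*Proof.* For (1), use the same model or the product of the models.

For (2), let $L$ be a model for $G$ and let $H$ be finite. A cell $g\sigma$ lies in $L^H$ when $g^{-1}Hg$ is one of the finitely many subgroups of the stabilizer of $\sigma$, and this subgroup determines the coset $N_G(H)g$. So $N_G(H)$ acts cocompactly on $L^H$. For finite $K\le N_G(H)$ we have $(L^H)^K=L^{HK}$. Hence $L^H$ is a cocompact model for both $N_G(H)$ and $N_G(H)/H$. A torsionfree subgroup of the former injects into the latter.

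For (3), the preimage of a torsionfree subgroup is torsionfree. Lück [Lü, Theorem 3.2] shows that an extension has a cocompact model provided that the quotient has one, and that every group containing the kernel with finite index has one. A group containing $\mathbb Z^n$ with finite index acts properly and cocompactly by isometries on $\mathbb R^n$, which is such a model. ∎

The next lemma is essentially a theorem of Ji and Wolpert [JW]. We need to allow reversal of orientations and permutation of components, so we include a variant of their retraction.

**Lemma 3.2.** *Let $S$ be a compact orientable surface whose components have negative Euler characteristic. Then $\mathcal H(S)=\pi_0\operatorname{Homeo}(S)$ lies in $\mathcal F$.*

*Proof.* The orientation-preserving classes that act trivially on $H_1(S;\mathbb Z/3)$ form a torsionfree subgroup of finite index [Iv, Chapter 1].

The group $\mathcal H(S)$ acts smoothly and properly on the product $\mathcal T$ of the Teichmüller spaces of the components of the interior of $S$. When $S$ is connected, finite subgroups have contractible fixed sets [JW, §2]. In general a fixed set is a product of such sets, one for each orbit of components.

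Choose $\varepsilon>0$ so that closed geodesics shorter than $2\varepsilon$ are simple and disjoint. Choose a smooth function $\varphi$ on $(0,\infty)$ which tends to $\infty$ at $0$, has negative derivative on $(0,\varepsilon)$, and vanishes on $[\varepsilon,\infty)$. Let $u=\sum_\gamma\varphi(\ell_\gamma)$, where $\ell_\gamma$ runs over the length functions of simple closed geodesics. Then $u$ is smooth and invariant, and by Mumford's compactness theorem it is proper on $\mathcal T/\mathcal H(S)$. It has no critical point where $u>0$, since the lengths of disjoint geodesics belong to a system of Fenchel–Nielsen coordinates.

The gradient flow for an invariant metric therefore gives an equivariant deformation retraction of $\mathcal T$ onto the cocompact manifold $\{u\le1\}$. This manifold has an equivariant triangulation [Il]. ∎

**Proposition 3.3.** *Let $\pi$ be a characteristic subgroup of finite index in $\Gamma$, with finitely generated center $Z$. Suppose that every automorphism of $\Gamma$ inducing the identity on both $\pi$ and $Q=\Gamma/\pi$ is inner. If $\operatorname{Out}(\pi)\in\mathcal F$, then $\operatorname{Out}(\Gamma)\in\mathcal F$.*

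*Proof.* Let $\rho\colon Q\to\operatorname{Out}(\pi)$ be the outer action, and let $A$ be the normalizer of $\rho(Q)$. There is a natural homomorphism
$$\Phi\colon\operatorname{Aut}(\Gamma)\to A\times\operatorname{Aut}(Q),$$
whose target is in $\mathcal F$ by lemma 3.1.

The equivalence classes of extensions with kernel $\pi$, quotient $Q$ and outer action $\rho$ correspond bijectively to the finite group $H^2(Q;Z)$ [Bro, IV.6.6]. The automorphisms of $\pi$ whose outer classes centralize $\rho(Q)$ permute these extensions. One that fixes the class of $\Gamma$ extends to an automorphism of $\Gamma$ inducing the identity on $Q$. Since the centralizer of $\rho(Q)$ has finite index in $A$, the image of $\Phi$ has finite index, and so is in $\mathcal F$.

An element of $\ker\Phi$ becomes the identity on $\pi$ and on $Q$ after composition with conjugation by an element of $\pi$. By hypothesis it is inner. Hence $\operatorname{Out}(\Gamma)$ is the quotient of $\operatorname{im}\Phi$ by $\Phi(\operatorname{Inn}\Gamma)$. The latter is a quotient of $Q$, so lemma 3.1(2) applies. ∎

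If $\alpha$ is the identity on $\pi$ and on $Q$, then $c(x)=\alpha(x)x^{-1}$ lies in $\pi$ and centralizes $\pi$. It defines a cocycle $c\colon\Gamma\to Z$ vanishing on $\pi$, and $\alpha$ is inner if $c$ is a coboundary. In particular, the hypothesis on automorphisms holds whenever $Z=1$.

## 4. Waldhausen's Theorem

We use the following classical result. For surfaces see [E, Ham]. For 3-manifolds see [W, Theorems 6.1 and 7.1] and, when the boundary is compressible, also [He1, Theorem 13.6].

**Theorem 4.1.** *Let $Y$ be a compact 1-manifold, a compact orientable surface with no sphere component, or a Haken 3-manifold. Fix a homeomorphism $g$ of $\partial Y$. The inclusion of the space of homeomorphisms of $Y$ extending $g$ into the space of homotopy equivalences $Y\to Y$ extending $g$ is bijective on path components. It is a weak homotopy equivalence if $\dim Y\le2$.*

Call a map or homotopy of $M$ *face-preserving* if it carries each face into itself.

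**Proposition 4.2.** *Let $M$ be a Haken manifold, not a ball, with a complete pattern. A face-preserving map which is invertible up to face-preserving homotopy can be deformed, preserving faces, to a homeomorphism. Two homeomorphisms joined by a face-preserving homotopy are joined by a face-preserving isotopy.*

*Proof.* Let $M_j$ be the union of the $F_I$ of dimension at most $j$. It is obtained from $M_{j-1}$ by attaching the $j$-dimensional $F_I$ along their boundaries. Let $\mathcal D_j\subset\mathcal E_j$ be the spaces of self-maps of $M_j$ which carry every $F_I\subset M_j$ to itself by a homeomorphism and by a homotopy equivalence, respectively. Then $\mathcal D_0=\mathcal E_0$.

The restrictions $\mathcal D_j\to\mathcal D_{j-1}$ and $\mathcal E_j\to\mathcal E_{j-1}$ are Serre fibrations, since isotopies and homotopies of $\partial F_I$ extend over a collar. Over a point of $\mathcal D_{j-1}$, their fibers (possibly empty) are products of the spaces compared in theorem 4.1. No face is a sphere, because $M$ is irreducible and not a ball. The homotopy sequences now show in turn that $\mathcal D_j\to\mathcal E_j$ is a weak equivalence for $j=1,2$ and is bijective on path components for $j=3$. ∎

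## 5. Fibered 3-manifolds

Up to finite covers, there are only three types of closed Haken manifold:

- **(A)** oriented circle bundles over closed orientable surfaces of positive genus;
- **(B)** torus bundles over the circle with Anosov monodromy;
- **(C)** manifolds in which every piece of the torus (JSJ) decomposition is either hyperbolic of finite volume, or the product of a circle and a bounded orientable surface of positive genus.

**Theorem 5.1.** *Every closed Haken manifold has a finite cover of type (A), (B) or (C). Each type is inherited by finite covers.*

This is standard. Seifert manifolds, and manifolds finitely covered by torus bundles, give (A) and (B) [S]. Otherwise the pieces of the decomposition [JS, Joh] are Seifert fibered or hyperbolic [T]. A double cover eliminates twisted $I$-bundles over the Klein bottle [WZ, §2], and each remaining Seifert piece is finitely covered by a product as in (C). By [WZ, Theorem A], which builds on [He2], some finite regular cover of the whole manifold factors over each piece through the chosen cover of that piece.

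We treat types (A) and (B) in this section, beginning with an elementary observation.

**Lemma 5.2.** *Let $G$ have center $Z$, and put $B=G/Z$. The kernel of $\operatorname{Out}(G)\to\operatorname{Out}(B)\times\operatorname{Aut}(Z)$ consists of the classes of the automorphisms $x\mapsto x\lambda(xZ)$ with $\lambda\in\operatorname{Hom}(B,Z)$. If $B$ is centerless, this kernel is isomorphic to $\operatorname{Hom}(B,Z)$.*

*Proof.* A class in the kernel has a representative which is the identity on $B$ and on $Z$, and hence has the stated form. If this is conjugation by $g$, then $gZ$ is central in $B$. ∎

**Proposition 5.3.** *If $\pi$ is the fundamental group of a manifold of type (A) or (B), then $\operatorname{Out}(\pi)\in\mathcal F$.*

*Proof.* For the 3-torus, $\operatorname{Out}(\pi)=\mathrm{GL}(3,\mathbb Z)$. For any other circle bundle, the center $Z$ is generated by the fiber and $B$ is the fundamental group of the base. Orientation-preserving homeomorphisms of the base fix the Euler class, so they lift. Thus $\operatorname{Out}(\pi)\to\operatorname{Out}(B)\times\operatorname{Aut}(Z)$ has image of finite index, and this image is in $\mathcal F$.

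If the genus is at least 2, the kernel is free abelian of finite rank, and lemma 3.1(3) applies. If the genus is 1, the Euler number $e$ is nonzero and the elements of $e\operatorname{Hom}(B,Z)$ are inner, so the kernel is finite. A cocompact model for the image then serves for $\operatorname{Out}(\pi)$. Like $\mathrm{GL}(2,\mathbb Z)$, the image has a free subgroup of finite index, and this subgroup lifts to $\operatorname{Out}(\pi)$.

In type (B), $\pi=\mathbb Z^2\rtimes_\mu\langle t\rangle$ with $\mathbb Z^2$ characteristic. An automorphism acting trivially on $\pi/\mathbb Z^2$ restricts to an element of the centralizer of $\mu$ in $\mathrm{GL}(2,\mathbb Z)$, in which $\langle\mu\rangle$ has finite index. If it is also the identity on $\mathbb Z^2$, it has the form $t\mapsto at$, and it is inner for $a$ in the finite-index subgroup $(\mu-1)\mathbb Z^2$. So $\operatorname{Out}(\pi)$ is finite. ∎

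## 6. Closed 3-manifolds

Let $N$ be a Haken manifold of type (C). Its fundamental group $\pi$ acts on the tree dual to the lifted tori. Write $G_v$ and $G_e\cong\mathbb Z^2$ for the stabilizers of vertices and edges, and $Z_v$ for the center of $G_v$. It is trivial at a hyperbolic vertex and is generated by the fiber at a product vertex. If $e$ joins $v$ to $w$, then $Z_v$ and $Z_w$ are direct summands of $G_e$ with $Z_v\cap Z_w=1$.

The stabilizers of two different edges at $v$ intersect in $Z_v$. So $G_e$ fixes no other edge, and is its own centralizer in $\pi$. The nonabelian group $G_v$ fixes only $v$, so it is its own normalizer and its centralizer is $Z_v$. In particular $\pi$ is centerless. By theorem 4.1 and the uniqueness of the torus decomposition, each automorphism of $\pi$ induces an automorphism of the tree.

**Proposition 6.1.** *Suppose that $N$ has a hyperbolic piece, or that $G_e=Z_v\times Z_w$ for every edge $e=vw$. Then $\operatorname{Out}(\pi)\in\mathcal F$.*

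*Proof.* Let $S$ be the disjoint union of the base surfaces of the product pieces. An outer automorphism permutes these pieces, and induces isomorphisms between the groups $G_v/Z_v$ which respect the peripheral subgroups and are well defined up to conjugation. By the Dehn–Nielsen–Baer theorem this gives a homomorphism
$$\sigma\colon\operatorname{Out}(\pi)\to\mathcal H(S).$$
If a homeomorphism $f$ of $S$ is the identity on $\partial S$, then $f\times\mathrm{id}_{S^1}$ extends over $N$ by the identity. So the image of $\sigma$ has finite index.

Let $O$ be the normal subgroup of classes that preserve each piece, are inner on the group of each hyperbolic piece, and preserve the direction of each fiber. It has finite index by Mostow–Prasad rigidity. Put $K=O\cap\ker\sigma$. Then $\operatorname{Out}(\pi)/K$ has finite index in $\mathcal H(S)\times(\operatorname{Out}(\pi)/O)$, so it is in $\mathcal F$.

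Let $K_0\le K$ consist of the classes that agree on each $G_v$ with some inner automorphism of $\pi$. It is normal in $\operatorname{Out}(\pi)$. By lemma 5.2, restriction to the product pieces imbeds $K/K_0$ in the free abelian group $H^1(S;\mathbb Z)$. Two applications of lemma 3.1(3) will finish the proof, once we show that $K_0$ is free abelian of finite rank.

Orient the edges of the tree invariantly. Let $C^0$ be the group of families $(z_v\in Z_v)$ with $z_{gv}=gz_vg^{-1}$, and $C^1$ the group of families $(c_e\in G_e)$ with $c_{ge}=gc_eg^{-1}$. Both are free abelian of finite rank. Define $\delta\colon C^0\to C^1$ by $(\delta z)_e=z_v^{-1}z_w$ for $e$ running from $v$ to $w$.

Given $\alpha$ representing a class in $K_0$, choose $a_v\in\pi$ such that $\alpha$ is conjugation by $a_v$ on $G_v$. Do this for one vertex in each orbit, and extend by the rule
$$a_{gv}=\alpha(g)\,a_v\,g^{-1},$$
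which is consistent when $g\in G_v$. The element $c_e=a_v^{-1}a_w$ centralizes $G_e$, so these elements form a family $c\in C^1$. Other choices of the $a_v$ change $c$ by an arbitrary element of $\delta C^0$, and composing $\alpha$ with an inner automorphism leaves $c$ unchanged.

If $(b_v)$ is a choice for $\beta$, then $(\alpha(b_v)a_v)$ is a choice for $\alpha\beta$. Since $b_v^{-1}b_w\in G_v$,
$$(\alpha(b_v)a_v)^{-1}\alpha(b_w)a_w=(b_v^{-1}b_w)(a_v^{-1}a_w).$$
So we have a homomorphism $K_0\to C^1/\delta C^0$. It is injective: if $c$ is trivial, all the $a_v$ equal one element $a$, and the rule above gives $\alpha(g)=aga^{-1}$.

It remains to see that $C^1/\delta C^0$ is torsionfree. In additive notation, it suffices to show for each prime $p$ that $\delta z\in pC^1$ implies $z\in pC^0$. For each edge $e=vw$ we have $z_v\equiv z_w$ modulo $pG_e$. As $Z_v$ and $Z_w$ are summands of $G_e$, it follows that $z_v\in pZ_v$ if and only if $z_w\in pZ_w$. This condition holds at a hyperbolic vertex, and at both ends of an edge with $G_e=Z_v\times Z_w$. Since the tree is connected, it holds everywhere. ∎

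**Theorem 6.2.** *If $\Gamma$ contains the fundamental group of a closed Haken manifold with finite index, then $\operatorname{Out}(\Gamma)\in\mathcal F$.*

*Proof.* In a finitely generated group, the images of a finite-index subgroup under all automorphisms intersect in a characteristic subgroup of finite index, its *characteristic core*. So by theorem 5.1, $\Gamma$ has a characteristic subgroup $\Lambda$ of finite index $n$ which is the group of a Haken manifold of type (A), (B) or (C). In each case we find a characteristic subgroup $\pi$ of $\Lambda$ to which proposition 3.3 applies.

In type (B), and in type (C) with a hyperbolic piece, take $\pi=\Lambda$. It is centerless, and $\operatorname{Out}(\pi)\in\mathcal F$ by proposition 5.3 or 6.1.

Next consider type (C) with only product pieces (compare [KL, Lemma 2.1]). For each torus $T$ of the decomposition, let $n_T$ be the index in $\pi_1T$ of the subgroup generated by the two fibers. Cap off the base of each piece by discs with cone points of the orders $n_T$. The resulting orbifold has positive genus, so it is finitely covered by a surface. Removing the preimages of the discs and multiplying by $S^1$, we get a finite cover of the piece in which all fibers lift. Every torus over $T$ corresponds to the unique subgroup of index $n_T$ that contains the fiber, which is the subgroup generated by both fibers.

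Take disjoint copies of these covers so that all have the same degree, glue them along their tori, and choose a component. Its group contains every $Z_v$ and meets every $G_e$ in $Z_v\times Z_w$. Automorphisms of $\Lambda$ act on the tree, so the characteristic core $\pi$ of this group has the same two properties. Thus $\pi$ is centerless and satisfies the hypothesis of proposition 6.1.

Finally, in type (A), write the center $Z(\Lambda)$ additively. Some subgroup of finite index meets $Z(\Lambda)$ in $nZ(\Lambda)$. This is clear for the 3-torus. Otherwise, pull the bundle back to an $n$-fold cover of the base, where its Euler number is divisible by $n$, and unwrap the fiber $n$ times. Let $\pi$ be the characteristic core of this subgroup. Then $\operatorname{Out}(\pi)\in\mathcal F$ by proposition 5.3, and $Z(\pi)=\pi\cap Z(\Lambda)\subset nZ(\Lambda)$.

An automorphism of $\Gamma$ which is the identity on $\pi$ and $\Gamma/\pi$ is therefore given by a cocycle $nc$, where $c\colon\Gamma\to Z(\Lambda)$ is a cocycle vanishing on $\pi$. On $\Lambda$, $c$ is a homomorphism to a torsionfree group, so it vanishes there too and is a cocycle of $\Gamma/\Lambda$. Since $n$ annihilates $H^1(\Gamma/\Lambda;Z(\Lambda))$, the automorphism is conjugation by an element of $Z(\Lambda)$. ∎

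## 7. Haken manifolds

Until theorem 7.4, let $M$ be a Haken manifold, not a ball, with a complete useful pattern $\mathbf m=\{F_1,\dots,F_k\}$. We allow $k=0$. Let $D=(\mathbb Z/2)^k$ with basis $d_1,\dots,d_k$, and put
$$N=(M\times D)/\sim,\qquad (x,d)\sim(x,dd_i)\ \text{ for }x\in F_i.$$
This is the result of doubling along the preimages of $F_1,\dots,F_k$ in turn. By lemma 2.1, $N$ is a closed Haken manifold.

The group $D$ acts on $N$ with quotient $M$. The fixed set of $d_i$ is a closed surface, which separates $N$ into two closed halves $N_i^+$ and $N_i^-$. These are exchanged by $d_i$ and preserved by the other $d_j$. We label them so that $\bigcap N_i^+=M\times\{1\}$.

Let $X$ be the universal cover of $N$, and $\Gamma$ the group of all lifts to $X$ of elements of $D$. Writing $\pi=\pi_1N$, we have
$$1\to\pi\to\Gamma\xrightarrow{\,q\,}D\to1.$$
A triangulation of $M$ in which the faces are subcomplexes lifts to a $\Gamma$-invariant triangulation of $X$. For an automorphism $\alpha$ of $\Gamma$, an *$\alpha$-map* is a map $h\colon X\to X$ with $h(\gamma x)=\alpha(\gamma)h(x)$.

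**Lemma 7.1.** *The fixed set of a nontrivial finite subgroup of $\Gamma$ is a point, a line or a plane. For each automorphism $\alpha$ there is an $\alpha$-map, unique up to homotopy through $\alpha$-maps.*

*Proof.* Since $\pi$ is torsionfree, a finite subgroup injects into $D$ and is a 2-group. Since $X$ is contractible, Smith theory [Bre, Chapter III] shows that its fixed set is nonempty and acyclic mod 2. The fixed set is also a manifold without boundary of dimension at most 2, which gives the first assertion. As all these fixed sets are contractible, the maps and homotopies can be built one orbit of simplices at a time. ∎

Let $R_i$ be the set of involutions $r\in\Gamma$ with $q(r)=d_i$. By lemma 7.1, the fixed set $P_r$ of such an $r$ is a plane, and these planes are exactly the components of the preimage of $N_i^+\cap N_i^-$. Call them the *$i$-walls*. Call the components of the preimage of $N_i^+$ and of the preimage of $N_i^-$ the *$i$-regions*. As $X$ is simply connected, the $i$-regions and $i$-walls are the vertices and edges of a tree $T_i$.

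Let $\operatorname{Aut}_q(\Gamma)$ be the group of automorphisms $\alpha$ with $q\alpha=q$. These preserve each $R_i$. The group $\operatorname{Aut}_q(\Gamma)$ contains the inner automorphisms, and its image $\operatorname{Out}_q(\Gamma)$ has finite index in $\operatorname{Out}(\Gamma)$, because $\operatorname{Hom}(\Gamma,D)$ is finite.

**Lemma 7.2.** *For $\alpha\in\operatorname{Aut}_q(\Gamma)$, the permutation $P_r\mapsto P_{\alpha(r)}$ of the $i$-walls is induced by a unique automorphism of $T_i$.*

*Proof.* For $r\in R_i$ let $\pi_r$ be the centralizer of $r$ in $\pi$, which is the stabilizer of $P_r$ in $\pi$. The manifold $X_r=X/\pi_r$ is homotopy equivalent to the closed surface $P_r/\pi_r$, which separates it. So $X_r$ is noncompact, and by Poincaré duality $H^1_c(X_r;\mathbb Z/2)\cong\mathbb Z/2$. Hence $X_r$ has at most two ends. Since $r$ exchanges the two sides of the surface, there is exactly one end on each side.

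Let $s\in R_i-\{r\}$ and $x\in X$. The element $sr$ translates $T_i$ along a line, in the direction from $P_r$ to $P_s$. So as $n\to+\infty$, the points $(sr)^nx$ eventually lie on the same side of $P_r$ as $P_s$, and are separated from $P_r$ by more and more walls. Their images in $X_r$ therefore converge to the end on that side.

Because $N$ is compact, an $\alpha$-map $h$ and an $\alpha^{-1}$-map descend to inverse proper homotopy equivalences between $X_r$ and $X_{\alpha(r)}$. So $h$ is bijective on ends. Moreover,
$$h\big((sr)^nx\big)=\big(\alpha(s)\alpha(r)\big)^nh(x).$$
It follows that $P_s$ and $P_t$ lie on the same side of $P_r$ if and only if $P_{\alpha(s)}$ and $P_{\alpha(t)}$ lie on the same side of $P_{\alpha(r)}$.

Every region has at least two walls. Indeed, if $P_r$ were the only wall of $U$, then $X=U\cup rU$ and $R_i=\{r\}$, so $X_r=N$ would be compact. The vertices of $T_i$ thus correspond to the maximal sets of edges no two of which are separated by a third edge of $T_i$. We have just shown that $\alpha$ permutes these sets. ∎

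A homeomorphism $f$ of $M$ that permutes the faces determines an automorphism $f_*$ of $D$, and so a homeomorphism $f\times f_*$ of $N$. Its lifts to $X$ normalize $\Gamma$. This defines a homomorphism
$$\theta\colon\mathcal H(M,\mathbf m)\to\operatorname{Out}(\Gamma).$$

**Proposition 7.3.** *The homomorphism $\theta$ is injective, and its image contains $\operatorname{Out}_q(\Gamma)$.*

*Proof.* A point of $X$ lies over $F_i$ exactly when some element of $R_i$ fixes it. So for $\alpha\in\operatorname{Aut}_q(\Gamma)$, every $\alpha$-map $h$ covers a face-preserving map $\bar h$ of $M$. By lemma 7.1, $\bar h$ is invertible up to face-preserving homotopy.

Suppose that $\theta[f]=1$. Then $f_*$ is the identity, and after composition with an element of $\Gamma$, a lift of $f\times\mathrm{id}$ commutes with $\Gamma$. By lemma 7.1 this map is equivariantly homotopic to the identity. The homotopy covers a face-preserving homotopy from $f$ to the identity, and proposition 4.2 gives $[f]=1$.

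Now let $\alpha\in\operatorname{Aut}_q(\Gamma)$, and let $h$ be an $\alpha$-map. We will fold $h$ until it respects the halves of $N$. Fix $i$, and write $U\mapsto\alpha U$ for the action on $i$-regions given by lemma 7.2. By uniqueness, $\alpha(\gamma U)=\alpha(\gamma)\,\alpha U$.

For an $i$-region $U$, the map that uses $d_i$ to fold $N$ onto the half covered by $U$ lifts to a unique retraction $p_U\colon X\to U$. These retractions satisfy $p_{\gamma U}=\gamma p_U\gamma^{-1}$. Define
$$h'(x)=p_{\alpha U}(h(x))\qquad\text{for }x\in U.$$
If $x$ lies on a wall $P_r=U\cap U'$, then $h(x)\in P_{\alpha(r)}=\alpha U\cap\alpha U'$, and both formulas give $h(x)$. So $h'$ is continuous, and it is again an $\alpha$-map.

Adjacent regions cover opposite halves, and $\alpha$ preserves adjacency. Hence the map of $N$ covered by $h'$ sends all of $N_i^+$ into one of $N_i^+$ and $N_i^-$. The folds preserve $N_j^\pm$ for $j\ne i$, so we can arrange this for $i=1,\dots,k$ in succession. Call the resulting map $h$ again. After composing $h$ with an element of $\Gamma$, and $\alpha$ with the corresponding inner automorphism, each $N_i^+$ is sent into itself.

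The map of $N$ covered by $h$ now commutes with $D$ and preserves $M\times\{1\}$, so it equals $\bar h\times\mathrm{id}$. By proposition 4.2 there is a face-preserving homotopy from $\bar h$ to a homeomorphism $f$. Its product with the identity of $D$ lifts to a homotopy of $h$ through $\alpha$-maps, which ends at a lift of $f\times\mathrm{id}$. Therefore $\theta[f]=[\alpha]$. ∎

**Theorem 7.4.** *Let $\mathbf m$ be a boundary pattern with useful completion on a Haken 3-manifold $M$. Then the mapping class group $\mathcal H(M,\mathbf m)$ is virtually torsionfree and almost geometrically finite. The action can be taken to be simplicial, with a contractible fixed set for every finite subgroup.*

*Proof.* It suffices to show that $\mathcal H(M,\mathbf m)\in\mathcal F$. By lemma 3.1(1) we may assume that $\mathbf m$ is complete.

If $M$ is a ball, its faces, being incompressible, are discs or the whole sphere. By the Alexander trick, a mapping class is determined by its effect on the orientation and on the vertices, directed edges and faces of the pattern. So the group is finite.

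Otherwise, proposition 7.3 identifies $\mathcal H(M,\mathbf m)$ with a subgroup of finite index in $\operatorname{Out}(\Gamma)$, which lies in $\mathcal F$ by theorem 6.2. ∎

**Corollary 7.5.** *Every torsionfree subgroup of finite index in $\mathcal H(M,\mathbf m)$ is geometrically finite.*

*Proof.* It acts freely on the contractible complex of theorem 7.4, with finitely many orbits of simplices. ∎
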